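\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Fix}{Fix}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheoremstyle{restated}{.6em}{.6em}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ #3}}
\theoremstyle{restated}
\newtheorem*{introthm}{Theorem}

\title{Invariant flows and isovariant fixed point theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A map of $G$-spaces is isovariant if it is equivariant and changes no stabilizer. For $G$ finite, Klang and Yeakel state that an isovariant self-map of a compact smooth $G$-manifold can be made fixed point free isovariantly whenever this can be done equivariantly, provided that the fixed submanifolds have dimension at least three and codimension at least two in one another. We show that this statement is false in codimension two. We give a short elementary proof of it in codimension at least three, and in codimension two under a condition on fundamental groups. The same argument shows that, with no codimension hypothesis at all, the Nielsen numbers of the isotropy strata form a complete obstruction.
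\end{abstract}

\maketitle

\section{Introduction}

A manifold with an action of a finite group $G$ is divided into strata according to the stabilizers of its points. The equivariant maps that respect this division are the \emph{isovariant} ones, those with $G_{f(x)}=G_x$ for every $x$. A homotopy through such maps must keep each point in its own stratum, whereas an equivariant homotopy may carry it through points with larger stabilizers.

\medskip

For example, let a nontrivial cyclic group rotate a disk. A free orbit can travel once around the center and come back to where it began. This loop of maps can be contracted equivariantly, but every contraction meets the center, so it cannot be contracted isovariantly. We will see that such loops matter in fixed point theory.

\medskip

By a theorem of Wecken \cite{Wecken}, a self-map $f$ of a compact manifold of dimension at least three is homotopic to a fixed point free map exactly when its Nielsen number $N(f)$ is zero. Equivariant versions were proved by Wilczy\'nski \cite{Wil} and Vidal \cite{Vidal} under simple connectivity assumptions, and by Fadell and Wong \cite{FW} without them. Klein and Williams \cite[Theorem H]{KW2} later expressed the obstruction as a single class, the equivariant Reidemeister trace $R_G(f)$. The hypotheses of \cite{FW} and \cite{KW2} on the compact smooth $G$-manifold $M$ are (D) and (C$_2$), where
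\begin{itemize}
\item[(D)] $\dim M^H\geq 3$ for each isotropy group $H$, and
\item[(C$_c$)] $\dim M^H-\dim M^K\geq c$ for each pair of isotropy groups $H\subsetneq K$.
\end{itemize}
As in \cite{KW2}, dimension is a locally constant function and these inequalities are required at every point.

\medskip

\noindent\textbf{Question.} Suppose that an isovariant map $f:M\to M$ is equivariantly homotopic to a fixed point free map. Is it also isovariantly homotopic to one?

\medskip

The main theorem of Klang and Yeakel \cite[Theorem 4.1]{KY} asserts that the answer is yes under (D) and (C$_2$). Our aim is a simpler proof. The theorem cannot be proved in its stated generality, however, because it has a counterexample.

\begin{introthm}[\ref{thm-counter}]
Let $G$ be a nontrivial finite cyclic group. There is a closed smooth $G$-manifold satisfying \textup{(D)} and \textup{(C$_2$)}, with an equivariant diffeomorphism whose fixed points can be removed equivariantly but not isovariantly.
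\end{introthm}

We therefore prove a corrected statement. Write $M_H$ for the set of points whose stabilizer is exactly $H$.

\begin{introthm}[\ref{thm-main} and Corollary \ref{cor-main}]
Let $M$ satisfy \textup{(D)} and \textup{(C$_2$)}, and suppose that each inclusion $M_H\to M^H$ is injective on fundamental groups. (This is automatic under \textup{(C$_3$)}.) Then the fixed points of an isovariant map $f:M\to M$ can be removed isovariantly if and only if they can be removed equivariantly, if and only if $R_G(f)=0$.
\end{introthm}

The same argument solves the isovariant fixed point problem for all of the manifolds considered in \cite{KY}, and in codimension one as well. Each $M_H$ has the homotopy type of a finite polyhedron, so the homotopy class of $f:M_H\to M_H$ has a Nielsen number, which we call $\nu_H(f)$.

\begin{introthm}[\ref{thm-complete}]
Let $M$ satisfy \textup{(D)}. The fixed points of an isovariant map $f:M\to M$ can be removed isovariantly if and only if $\nu_H(f)=0$ for every isotropy group $H$.
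\end{introthm}

The argument of \cite{KY} builds isovariant cell structures on manifolds and proves a lifting theorem for these cells. It then uses the parametrized obstruction theory and the global-to-local theorem of \cite{KW2}. Our proof of Theorem \ref{thm-main} uses none of these. It is a short induction resting on two lemmas, both proved below. The first extends a homotopy from one stratum to all of $M$ by the formula
\[
f_t(x)=\varphi^x_t(f(x)),
\]
where $\varphi^x_t$ is the flow of an invariant vector field that depends on the orbit of $x$. Such a homotopy is isovariant because equivariant diffeomorphisms preserve stabilizers, so we never need to examine how the strata fit together. The second lemma cancels pairs of fixed points inside a stratum.

\medskip

The closest earlier argument is that of Fadell and Wong \cite{FW}, from whom we take the plan of applying Wecken's method one orbit type at a time. The cancellation lemma is known from \cite{FW, Wong}, and our proof of it follows the obstruction-theoretic ideas of \cite{Fadell, FH}. The extension lemma adapts the usual vector field proof of the isotopy extension theorem \cite[Chapter 8]{Hirsch}. Ferrario \cite{Fer} studied when an isovariant map can be made fixed point free equivariantly without a codimension hypothesis. Invariants of the restrictions to strata are proposed at the end of \cite[Section 4]{KY}, where their completeness is left open. Finally, our counterexample uses the fact that deleting an invariant set of codimension two can split a Nielsen class, which is familiar from surface dynamics; see, e.g., \cite{JZ}.

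\subsection*{Structure of the paper.}
Section 2 fixes notation and lists the classical facts about Nielsen numbers that we use. Section 3 proves the two lemmas. Section 4 deduces the corrected theorem and then the criterion for arbitrary codimension. Section 5 constructs the counterexample and identifies the step of \cite{KY} that fails.

\section{Preliminaries}

Throughout, $G$ is a finite group, $I=[0,1]$, and $M$ is a compact smooth $G$-manifold, possibly disconnected and possibly with boundary. A homotopy is \emph{compactly supported} if it is stationary outside a compact subset of its domain.

\subsection{Isovariance}

For an isotropy group $H$, the stratum $M_H$ is open in the compact manifold $M^H$, and the Weyl group $WH=N_G(H)/H$ acts freely on it. An isovariant map $f:M\to M$ restricts to self-maps $f^H$ of $M^H$ and $f_H$ of $M_H$.

\medskip

Let $M^\circ$ be the interior of $M$, and put $M_H^\circ=M_H\cap M^\circ$. Pushing inward along an equivariant collar is an isovariant homotopy. Hence $M_H^\circ\to M_H$ is a homotopy equivalence, and any isovariant self-map of $M$ is isovariantly homotopic to one with values in $M^\circ$.

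\subsection{Nielsen fixed point theory}

Let $Y$ be a manifold or a finite polyhedron, let $X\subseteq Y$ be open, and let $f:X\to Y$ be a map with compact fixed set $\Fix f$. Two fixed points are \emph{Nielsen equivalent} if they are joined by a path $\gamma$ in $X$ such that $f\gamma\simeq\gamma$ in $Y$, relative to the endpoints. There are finitely many classes, and each has an integer fixed point index. The \emph{Nielsen number} $N(f)$ counts the classes of nonzero index. Note that it depends on the target $Y$.

\medskip

The index is local and additive, and a nondegenerate fixed point $x$ of a smooth map has index $\operatorname{sign}\det(1-D_xf)$. We also use the following nonequivariant facts; see \cite[Chapter I]{Jiang}, and \cite{FH} for the case $X\neq Y$.
\begin{itemize}
\item[(N1)] If $f_t:X\to Y$ is a homotopy and $\bigcup_t\Fix f_t$ is compact, then $N(f_0)=N(f_1)$.
\item[(N2)] If $f$ and $f'$ are self-maps of finite polyhedra and $jf\simeq f'j$ for a homotopy equivalence $j$, then $N(f)=N(f')$.
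\item[(N3)] The total index of a self-map $f$ of a finite polyhedron is its Lefschetz number $L(f)$.
\end{itemize}
Of these three, Theorem \ref{thm-main} needs only (N1).

\section{Homotopy extension and cancellation on a stratum}

\subsection{Homotopies of a stratum extend isovariantly}

We write the velocity of a homotopy as a combination of invariant vector fields. It then suffices to extend the coefficients, which are real-valued functions.

\begin{lemma}\label{lem-extend}
Let $f:M\to M^\circ$ be isovariant, let $X=M_H^\circ$, and let $h_t:X\to X$ be a compactly supported $WH$-equivariant homotopy with $h_0=f|_X$. Then there is an isovariant homotopy $f_t:M\to M^\circ$ with $f_0=f$ and $f_1|_X=h_1$, which is stationary on
\[
A=\{x\in M: G_x \text{ is not conjugate to a subgroup of } H\}.
\]
\end{lemma}

\begin{proof}
Let $C\subseteq X$ be a compact $WH$-invariant set outside which $h$ is stationary. Choose an invariant Riemannian metric on $X$ and a large integer $q$, and replace each path $t\mapsto h_t(x)$ by the broken geodesic through the points $h_{j/q}(x)$. This preserves $h_0$, $h_1$, equivariance and the support condition. Treating the $q$ pieces in turn, we may assume that $\partial_th_t(x)$ exists and is continuous in $(x,t)$.

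\medskip

Every $G$-invariant vector field on $M$ is tangent to $X$. Conversely, each $v\in T_yX$ is the value of a smooth invariant field that vanishes near $\partial M$. Indeed, take a field that equals $v$ at $y$ and vanishes near $\partial M$ and on the rest of the orbit $Gy$, add up its $G$-translates, and divide by $|H|$. By compactness, finitely many such fields $\xi_1,\dots,\xi_r$ span $T_yX$ at every $y\in h(C\times I)$. For $x\in X$, let $c(x,t)\in\R^r$ be the shortest solution of
\begin{equation}\label{eq-ode}
\partial_th_t(x)=\sum_{i=1}^r c_i(x,t)\,\xi_i(h_t(x)).
\end{equation}
On $C\times I$ we have $c=\Lambda^*(\Lambda\Lambda^*)^{-1}\partial_th$, where $\Lambda:\R^r\to T_{h_t(x)}X$ is the surjection given by the $\xi_i$. For $x$ in the closure of $X-C$ we have $c=0$. So $c$ is continuous. It is $WH$-invariant, because \eqref{eq-ode} has the same solutions at $x$ and at $wx$.

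\medskip

Thus $c$ extends to a $G$-invariant continuous function on $GX\times I$, with compact support. The set $Z=A\cup GM^H$ is closed in $M$, and $GX$ is an open subset of $Z$ disjoint from $A$. Extend $c$ by zero to $Z\times I$, extend it to $M\times I$ by Tietze's theorem, and average over $G$.

\medskip

For each $x\in M$, let $\varphi^x_t$ be the flow on $M$ of the time-dependent vector field $\sum_i c_i(x,t)\xi_i$, with $\varphi^x_0=\mathrm{id}$. Each $\varphi_t^x$ is an equivariant diffeomorphism of $M$. It depends continuously on $(x,t)$, and $\varphi^{gx}_t=\varphi^x_t$ for $g\in G$. Therefore
\[
f_t(x)=\varphi^x_t(f(x))
\]
is an isovariant homotopy with values in $M^\circ$. It is stationary on $A$, where $c=0$. For $x\in X$, the paths $f_t(x)$ and $h_t(x)$ start at the same point and solve the same differential equation \eqref{eq-ode}, so they agree.
\end{proof}

\subsection{Fixed points of opposite index cancel}

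The next lemma is Wecken's theorem for free actions; compare \cite{FW, Wong}.

\begin{lemma}\label{lem-cancel}
Let a finite group $W$ act smoothly on a manifold $Y$ without boundary. Let $X\subseteq Y$ be an invariant open set on which $W$ acts freely and whose components have dimension at least $3$. If $f:X\to Y$ is equivariant, $\Fix f$ is compact, and $N(f)=0$, then there is a compactly supported equivariant homotopy from $f$ to a fixed point free map $X\to Y$.
\end{lemma}

\begin{proof}
Equivariant maps $X\to Y$ are sections of the bundle $(X\times Y)/W\to X/W$, and orbits of fixed points are intersections with the diagonal section. Apply ordinary smoothing and transversality to this section near the compact set $(\Fix f)/W$. After a compactly supported equivariant homotopy, $f$ then has finitely many fixed points, all nondegenerate. Such homotopies preserve $N(f)=0$ by (N1). It is therefore enough to show that, if there are any fixed points, such a homotopy reduces their number.

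\medskip

Let $x$ be a fixed point. Its class has index zero, so it contains a point $x'$ of the opposite index. Let $\gamma$ be a path in $X$ from $x$ to $x'$ with $f\gamma\simeq\gamma$ in $Y$. The index is constant on orbits, so $x$ and $x'$ have different images in $X/W$. Since the dimension $n$ at $x$ is at least $3$, we may deform $\gamma$, keeping its endpoints, so that it projects to a smoothly embedded arc in $X/W$ missing all other fixed orbits. Thicken this arc and lift. We obtain a chart $U\cong\R^n$ in $X$ that contains $\gamma$, is disjoint from its other $W$-translates, and meets $\Fix f$ only in $x$ and $x'$. Let $D\subset U$ be a closed ball centered at $0$ with $\gamma$ in its interior.

\medskip

Choose a compactly supported smooth function $\beta$ on $U$ that equals $1$ on $2D$. For $z\in D$, let $\theta_z:Y\to Y$ be the time-one flow of the vector field $y\mapsto-\beta(y)z$, extended by zero outside $U$. Then $\theta_z(y)=y-z$ for $y,z\in D$. Define
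\[
u:(D,\partial D)\to(Y,Y-\{0\}),\qquad u(z)=\theta_z(f(z)).
\]
We have $u^{-1}(0)=\{x,x'\}$. Near these two points $u(z)=f(z)-z$, so the local degrees of $u$ there are opposite. The loop $u\gamma$ is null-homotopic in $Y$, because a homotopy $f\gamma\simeq\gamma$ deforms it to the constant loop $s\mapsto\theta_{\gamma(s)}(\gamma(s))=0$.

\medskip

Let $\tilde Y$ be the universal cover of the component of $Y$ containing $U$, and let $P\subset\tilde Y$ be the preimage of $0$. A lift $\tilde u:D\to\tilde Y$ of $u$ sends $x$ and $x'$ to the same point of $P$, with opposite local degrees. It therefore represents zero in $H_n(\tilde Y,\tilde Y-P)\cong\bigoplus_P\Z$. The pair $(\tilde Y,\tilde Y-P)$ is $(n-1)$-connected, and $\tilde Y-P$ is simply connected since $n\geq3$. By the relative Hurewicz theorem, $\tilde u$ can be deformed into $\tilde Y-P$ relative to $\partial D$.

\medskip

Let $u_t$ be the projection of this deformation to $Y$. Then $z\mapsto\theta_z^{-1}(u_t(z))$ is a homotopy, relative to $\partial D$, from $f|_D$ to a fixed point free map. Extend it equivariantly to the translates of $D$, and let it be stationary elsewhere. This removes the orbits of $x$ and $x'$ and leaves the other fixed points as they were.
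\end{proof}

\section{Isovariant fixed point theory}

\subsection{Comparison with the equivariant problem}

We state the corrected theorem under the hypotheses that its proof uses.

\begin{thm}\label{thm-main}
Suppose that, for each isotropy group $H$ of $M$,
\begin{itemize}
\item every component of $M_H$ has dimension at least $3$, and
\item the inclusion $M_H\to M^H$ is injective on $\pi_0$ and bijective on $\pi_1$ at every basepoint.
\end{itemize}
Then the following are equivalent for an isovariant map $f:M\to M$.
\begin{enumerate}
\item $f$ is isovariantly homotopic to a fixed point free map.
\item $f$ is equivariantly homotopic to a fixed point free map.
\item $N(f^H)=0$ for every isotropy group $H$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by (N1). Assume (3). List the conjugacy classes of isotropy groups as $(H_1),\dots,(H_\ell)$, with $|H_1|\geq\dots\geq|H_\ell|$. Suppose that $f$ is isovariantly homotopic to a map $g:M\to M^\circ$ with no fixed points of types $(H_1),\dots,(H_{k-1})$. For $k=1$, a collar provides such a map. Put $H=H_k$ and $X=M_H^\circ$.

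\medskip

The points of $M^H-M_H$ have earlier types, so the compact set $\Fix g^H$ lies in $X$. Suppose that a path $\gamma$ in $M^H$ joins two fixed points and satisfies $g\gamma\simeq\gamma$ in $M^H$. By the second hypothesis, we may take $\gamma$ to lie in $X$. Then $g\gamma$ lies in $X$ by isovariance, and $g\gamma\simeq\gamma$ in $X$ by injectivity on $\pi_1$. So $g^H$ and $g|_X:X\to X$ have the same Nielsen classes, with the same indices. Hence
\begin{equation}\label{eq-vanish}
N(g|_X:X\to X)=N(g^H)=N(f^H)=0.
\end{equation}

By Lemma \ref{lem-cancel} with $Y=X$ and $W=WH$, a compactly supported equivariant homotopy within $X$ removes the fixed points of $g|_X$. By Lemma \ref{lem-extend}, the resulting map is the restriction of a map $M\to M^\circ$ that is isovariantly homotopic to $g$ and agrees with $g$ at all points of earlier types. This map has no fixed points of types $(H_1),\dots,(H_k)$. After $\ell$ steps we obtain (1).
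\end{proof}

\begin{cor}\label{cor-main}
Let $M$ satisfy \textup{(D)}. Suppose either that \textup{(C$_3$)} holds, or that \textup{(C$_2$)} holds and each $M_H\to M^H$ is injective on fundamental groups. Then, for an isovariant map $f:M\to M$, conditions \textup{(1)--(3)} are equivalent to one another and to $R_G(f)=0$.
\end{cor}

\begin{proof}
The set $M^H-M_H$ is the union of the finitely many submanifolds $M^K$ with $K\supsetneq H$ an isotropy group. By general position, paths in $M^H$ can be moved off this set under (C$_2$), and homotopies of paths can be moved off it under (C$_3$). So Theorem \ref{thm-main} applies.

It remains to translate into the language of traces. The obstruction $R_G(f)$ vanishes when (2) holds. On $H$-fixed points it restricts to the ordinary Reidemeister trace of $f^H$ (see \cite[Section 10]{KW1}), whose nonzero coefficients are counted by $N(f^H)$. So $R_G(f)=0$ implies (3).
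\end{proof}

\subsection{A complete obstruction in every codimension}

The second hypothesis of Theorem \ref{thm-main} was used only to obtain \eqref{eq-vanish}. We now show that the left side of \eqref{eq-vanish} is always an isovariant homotopy invariant of $f$.

\medskip

By Illman's theorem \cite{Illman}, $M^H$ has a finite triangulation in which $S=M^H-M_H$ is a subcomplex. After a barycentric subdivision, $S$ is a full subcomplex. Let $E$ be the union of the closed simplices disjoint from $S$. Shrinking the barycentric coordinates at the vertices of $S$ to zero gives a deformation retraction $r_t$ of $M_H$ onto $E$. It fixes $E$, and it keeps each point inside every closed simplex that contains it. For an isovariant map $f:M\to M$, define
\[
\nu_H(f)=N(r_1f|_E:E\to E).
\]
By (N2), this number depends only on the homotopy class of $f_H$, and it can be computed on any finite polyhedron homotopy equivalent to $M_H$. In particular, it is an isovariant homotopy invariant.

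\begin{lemma}\label{lem-nu}
If $g:M\to M$ is isovariant and has no fixed points in $M^H-M_H$, then $N(g_H)=\nu_H(g)$.
\end{lemma}

\begin{proof}
Since $S$ is compact and contains no fixed points, we can subdivide until $g(\sigma)\cap\sigma=\emptyset$ for every closed simplex $\sigma$ that meets $S$. The compact set $\Fix g_H=\Fix g^H$ misses these simplices, so $E$ is a neighborhood of it in $M_H$.

Suppose that $x=r_t(g(x))$. If $g(x)\notin E$, then $g(x)$ lies in a simplex $\sigma$ that meets $S$, and $x$ lies in $\sigma$ as well, which is impossible. So $g(x)\in E$ and $x=g(x)$. Thus $\Fix(r_tg_H)=\Fix g_H$ for all $t$, and $N(g_H)=N(r_1g_H)$ by (N1). Restricting $r_1g_H$ to a self-map of $E$ changes neither its classes nor their indices, since $E$ is a deformation retract of $M_H$ and a neighborhood of the fixed set.
\end{proof}

\begin{thm}\label{thm-complete}
Let $f:M\to M$ be isovariant. If $f$ is isovariantly homotopic to a fixed point free map, then $\nu_H(f)=0$ for every isotropy group $H$. The converse holds if every component of every $M_H$ has dimension at least $3$, and in particular under \textup{(D)}.
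\end{thm}

\begin{proof}
If $f$ is isovariantly homotopic to a fixed point free map $g$, then $\nu_H(f)=\nu_H(g)=N(g_H)=0$ by Lemma \ref{lem-nu}. For the converse, run the induction in the proof of Theorem \ref{thm-main}, replacing \eqref{eq-vanish} by
\[
N(g|_X:X\to X)=N(g_H)=\nu_H(g)=\nu_H(f)=0.
\]
The first equality holds because the open set $X\subseteq M_H$ contains the fixed points and its inclusion is a homotopy equivalence. The second is Lemma \ref{lem-nu}.
\end{proof}

\section{A counterexample in codimension two}

The map below is a higher-dimensional Dehn twist around $M^G$. Its fixed set has two pieces of opposite index, which are Nielsen equivalent in $M$ but not in $M-M^G$.

\begin{thm}\label{thm-counter}
Let $G$ be cyclic of order $m\geq2$. There are a closed smooth $G$-manifold $M$ and an equivariant diffeomorphism $f:M\to M$ such that
\begin{itemize}
\item $M$ and $M^G$ are connected and simply connected, of dimensions $8$ and $6$, and $G$ acts freely on $M-M^G$;
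\item $f$ is equivariantly homotopic to a fixed point free map, so that $R_G(f)=0$; and
\item $f$ is not isovariantly homotopic to a fixed point free map.
\end{itemize}
\end{thm}

\begin{proof}
Regard $S^5$ as the unit sphere of $\C\times\R^4$, and let $z:S^5\times S^3\to\C$ be the first coordinate. The circle acts on $S^5\times S^3$ by multiplying this coordinate, and so does its subgroup $G$. The action is free away from
\[
F=\{z=0\}=S^3\times S^3.
\]

Choose one closed $8$-ball in $\{1/6<|z|<1/3\}$ and another in $\{|z|>2/3\}$, each small enough to be disjoint from its other $G$-translates. Form the equivariant connected sum with $m$ copies of $S^4\times S^4$ along the translates of the first ball, and with $m$ copies of $S^3\times S^5$ along the translates of the second. Call the result $M$. Then $M^G=F$, and the first assertion holds. Map each punctured summand into the ball that it replaces, extending the identity on the boundary sphere. Composing with $z$ gives a continuous function on $M$, which we still call $z$. Its zero set is $F$.

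\medskip

Let $\lambda:I\to I$ be smooth, with $\lambda^{-1}(0)=[0,1/3]$ and $\lambda^{-1}(1)=[2/3,1]$, and put $\tau(x)=\lambda(|z(x)|)$. The circle still acts on a neighborhood of the region $\{1/3\leq|z|\leq2/3\}$ of $M$. Define
\[
f(x)=e^{2\pi i\tau(x)}\cdot x
\]
on this region, and $f(x)=x$ elsewhere. This is an equivariant diffeomorphism, and hence it is isovariant. On all of $M$ we have
\begin{equation}\label{eq-twist}
z(f(x))=e^{2\pi i\tau(x)}z(x).
\end{equation}
The fixed set of $f$ is the disjoint union of $\Phi_0=\{|z|\leq1/3\}$ and $\Phi_1=\{|z|\geq2/3\}$.

\medskip

\textbf{Claim 1: $\Phi_0$ has index $2m$ and $\Phi_1$ has index $-2m$, so $L(f)=0$.}
Let $B_0=\{|z|\leq1/2\}$ and $B_1=\{|z|\geq1/2\}$. Each $B_j$ is a compact manifold that is preserved by $f$ and contains $\Phi_j$ in its interior. Replacing $\tau$ by $s(\tau-j)$, for $s\in I$, gives a homotopy from the identity of $B_j$ to $f|_{B_j}$. By (N3), the index of $\Phi_j$ is $\chi(B_j)$.

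Before the connected sums were taken, each $B_j$ had a factor $S^3$, so its Euler characteristic was zero. Connected sum with a closed $8$-manifold $Q$ adds $\chi(Q)-2$. Since $\chi(S^4\times S^4)=4$ and $\chi(S^3\times S^5)=0$, we get $\chi(B_0)=2m$ and $\chi(B_1)=-2m$.

\medskip

\textbf{Claim 2: the fixed points of $f$ can be removed equivariantly.}
This follows from \cite{Wil} or \cite{FW}, since $M$ and $F$ are simply connected and $L(f)=L(f|_F)=0$. Here is a direct proof. The map $f|_F$ is the identity of the connected Lie group $S^3\times S^3$, so it is homotopic to a nontrivial translation. By Lemma \ref{lem-extend} with $H=G$, the map $f$ is isovariantly homotopic to a map $g$ with no fixed points on $F$.

Now consider $g:M-F\to M$. Its fixed set is compact, its domain is connected, and its target is simply connected. So it has at most one Nielsen class, of index $L(g)=L(f)=0$. Lemma \ref{lem-cancel}, with $X=M-F$ and $Y=M$, gives a compactly supported equivariant homotopy that removes these fixed points. It extends to $M$ by the stationary homotopy on $F$.

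\medskip

\textbf{Claim 3: the fixed points of $f$ cannot be removed isovariantly.}
The region $\{|z|\leq1/6\}\cong D^2\times F$ was not altered by the connected sums. So the free stratum $M_e=M-F$ deformation retracts onto the compact manifold $V=\{|z|\geq1/6\}$. Since $f$ preserves $V$, we have $\nu_e(f)=N(f|_V:V\to V)$.

Let $\gamma$ be any path in $V$ from a point of $\Phi_0$ to a point of $\Phi_1$. Along $\gamma$, the function $\tau$ runs from $0$ to $1$. By \eqref{eq-twist}, the change in the argument of $z$ along $f\gamma$ exceeds the change along $\gamma$ by $2\pi$. Since $z$ has no zeros on $V$, the paths $f\gamma$ and $\gamma$ are not homotopic in $V$ relative to their endpoints. Hence $\Phi_1$ is a union of Nielsen classes of $f|_V$. Its index is $-2m\neq0$, so $\nu_e(f)\neq0$. The first part of Theorem \ref{thm-complete} now proves the claim.
\end{proof}

\begin{rem}
The obstruction can be written as a trace. The group $\pi_1V$ is infinite cyclic, generated by a small loop $t$ around $F$. For a suitable lift of $f|_V$ to the universal cover, the Reidemeister trace is $2m(1-t)\in\Z[t,t^{-1}]$. Putting $F$ back sets $t=1$, which kills this element.
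\end{rem}

\begin{rem}
Theorem \ref{thm-counter} contradicts Theorem 4.1 and Corollary 4.2 of \cite{KY}. In the inductive step of the proof given there, an equivariant extension over part of a stratum is taken to be isovariant, on the grounds that its domain has a single orbit type. But the obstruction that is shown to vanish concerns homotopies with values in all of $M$, and these values may have larger stabilizers. In the notation of Lemma \ref{lem-cancel}, it is the obstruction for $Y=M^H$, while isovariance requires $Y=M_H$. Claims 2 and 3 show that the two differ. The isovariant Whitehead theorem and the weak model structure of \cite{KY} do not depend on this step.
\end{rem}

\end{document}
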